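\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title[A short proof of abundance for arithmetic threefolds]
{A short proof of abundance for threefolds in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernasconi, Brivio and Stigant that
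abundance holds for arithmetic klt threefold pairs away from residue
characteristics $2$, $3$ and $5$. An elementary criterion, which tests
semiampleness on a single multisection, replaces their use of algebraic spaces,
flattening and the Keel--Witaszek theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minimal Model Program (MMP) seeks a birational model of a variety on which
the canonical divisor is nef, and the abundance conjecture predicts that this
divisor is then semiample. For arithmetic purposes one wants both statements
over rings such as $\mathbb{Z}_p$ or $\mathbb{Z}[1/30]$. The MMP is available
for excellent surfaces (\cite{Tan18}) and, away from small residue
characteristics, for arithmetic threefolds (\cite{BMP}, see also \cite{TY}).

Abundance is known for surfaces over any field (\cite{Fuj12, Tan20}). For klt
threefolds over an algebraically closed field of characteristic $p>5$, the case
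of Kodaira dimension two was proved in \cite{Wal17}, following \cite{FA}, and the
recent preprint \cite{BWX} treats all log canonical threefolds over perfect
fields of characteristic $p>42$. In mixed characteristic, the conjecture for klt
threefolds was settled by Bernasconi, Brivio and Stigant
(\cite[Theorem 1.1]{BBS}).

In this article we give a shorter and more elementary proof of their theorem.

\begin{theorem}[Theorem \ref{abundance}]\label{main}
Let $R$ be a finite-dimensional excellent domain with a dualising complex, none
of whose residue fields has characteristic $2$, $3$ or $5$. Let $(X,B)$ be a klt
threefold pair with $\bR$-boundary, and let $\pi\colon X\to T$ be a projective
morphism between quasi-projective $R$-schemes with $\dim\pi(X)>0$. If $K_X+B$ is
nef over $T$, then it is semiample over $T$.
\end{theorem}

The condition on $R$ says that $30$ is a unit. In particular it holds when the
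closed points of $\Spec R$ have residue characteristic $p>5$.

The idea is to find a multisection of the Iitaka fibration on which $L=K_X+B$ is
\emph{ample}. Fix a closed point $t\in T$. Outside two easy cases, one run of the
MMP contracts all the surfaces in the fibre $X_t$ on which $L$ is numerically
trivial. Once they are gone, $L$ is ample on the generic hyperplane section of
$X$ over $\cO_{T,t}$, simply because it has positive degree on each curve of the
closed fibre of that section. We conclude by the following criterion, which holds
in every dimension and characteristic.

\begin{proposition}[Proposition \ref{multisection}]\label{intro-criterion}
Let $X\to T$ be a projective surjective morphism of integral excellent schemes,
with $X$ normal, and let $\eta$ be the generic point of $T$. Let $L$ be a
$\bQ$-Cartier $\bQ$-divisor, nef over $T$, such that $L|_{X_\eta}$ is semiample,
with associated contraction $X_\eta\to Y$. Let $S\subseteq X$ be a closed
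subscheme such that $S_\eta\to Y$ is surjective. If $L|_S$ is semiample over $T$,
then so is $L$.
\end{proposition}

For comparison, the proof in \cite[Section 3]{BBS} first descends $L$ to a regular
surface, the base of an equidimensional model of the Iitaka fibration. It deduces
that $L$ defines a map to an algebraic space, and makes this map equidimensional
by the MMP. It then proves semiampleness on a hyperplane section by the
Keel--Witaszek theorem (\cite{Keel, Wit22}), for which semiampleness on the
characteristic zero part of $X$ is needed. Here no model of $Y$ over $T$ is
constructed, either as a scheme or as an algebraic space, and a degree
computation takes the place of the Keel--Witaszek theorem.

Several ideas are taken from earlier work. Contracting the $L$-trivial surfaces by
an $L$-trivial MMP is a known step, used in \cite[Lemma 4.2]{Wal17} and
\cite[Proposition 3.5]{BBS}. The plan of restricting to a hyperplane section and
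returning by a norm comes from \cite[Proposition 3.4]{BBS}.
Proposition~\ref{intro-criterion} is a substitute for Kawamata's descent of nef
and abundant divisors (\cite[Proposition 2.1]{Kaw85}, see also
\cite[Lemma 5.6]{BW17} and \cite[Section 2]{CT20}). Like that result it rests on
Zariski's lemma, but we only apply the lemma over one discrete valuation ring at
a time.

\begin{remark}
As in \cite{BBS}, we take as given the three-dimensional MMP of \cite{BMP} and
abundance for surfaces over a field. The former is itself proved with the help of
the Keel--Witaszek theorem. What we simplify is the passage from these results to
Theorem~\ref{main}, and no result of \cite{BBS} is assumed.
\end{remark}

\section{Preliminaries}

\subsection{Notation}\label{notation}

\begin{enumerate}
\item All schemes are Noetherian. The letter $R$ denotes a ring as in
Theorem~\ref{main}.
\item A \emph{threefold} is a normal integral scheme of absolute dimension $3$.
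For pairs, their singularities and the steps of the MMP we follow \cite{BMP}.
\item Given $X\to T$, we write $X_t$ for the fibre over $t\in T$. If $T$ is
integral, $\eta$ is its generic point. A \emph{curve} (resp.\ \emph{surface}) in
$X_t$ is an integral closed subscheme of $X_t$ of dimension $1$ (resp.\ $2$).
\item A proper morphism $f\colon X\to Y$ is a \emph{contraction} if
$f_*\cO_X=\cO_Y$. Its fibres are then connected.
\item Let $X\to T$ be projective. A divisor is \emph{nef over $T$} if it is nef on
the fibres over closed points. It is then nef on every fibre, and stays nef after
any base change (\cite[Lemma 2.6]{CT20}).
\item A line bundle is \emph{semiample over $T$} if a positive power of it is
relatively globally generated. An $\bR$-divisor is semiample over $T$ if it is
$\bR$-linearly equivalent to a non-negative combination of semiample Cartier
divisors. Replacing $T$ by the Stein factorisation does not affect semiampleness.
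By flat base change, semiampleness of a line bundle over a neighbourhood of $t$
can be checked over any faithfully flat $\cO_{T,t}$-algebra.
\end{enumerate}

\subsection{Results on the MMP for threefolds}\label{s-mmp}

We state the three theorems we need from \cite{BMP}, numbered as in the final
version of that paper. In each of them $(X,\Delta)$ is a $\bQ$-factorial klt
threefold pair with $\bR$-boundary, and $X\to T$ is a projective morphism of
quasi-projective $R$-schemes whose image has positive dimension.

\begin{theorem}[{Base-point-free theorem, \cite[Theorem H]{BMP}}]\label{bpf}
If $M$ is a $\bQ$-divisor, nef over $T$, and $M-(K_X+\Delta)$ is nef and big over
$T$, then $M$ is semiample over $T$.
\end{theorem}

\begin{theorem}[{Minimal models, \cite[Theorems G and I]{BMP}}]\label{mmp}
If $K_X+\Delta$ is pseudo-effective over $T$, then a $(K_X+\Delta)$-MMP over $T$
can be run, and it ends with a minimal model. The extremal ray of each step is
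spanned by a curve.
\end{theorem}

\begin{theorem}[{Polytope of nef boundaries, \cite[Proposition 9.32]{BMP}}]
\label{polytope}
Fix finitely many prime divisors on $X$. The boundaries $\Theta$ supported on
them, such that $(X,\Theta)$ is log canonical and $K_X+\Theta$ is nef over $T$,
form a rational polytope.
\end{theorem}

They give the usual reduction.

\begin{corollary}\label{reduction}
It suffices to prove Theorem~\ref{main} when $\pi$ is a contraction, $X$ is
$\bQ$-factorial and $B$ is a $\bQ$-divisor.
\end{corollary}

\begin{proof}
Stein factorisation gives the first condition. For the second we use projective
log resolutions and the negativity lemma (see \cite[Section 2]{BMP}). On a log
resolution of $(X,B)$, take as boundary the strict transform of $B$ plus the
reduced exceptional divisor multiplied by $1-\delta$, where $\delta\in(0,1)$ is
smaller than the log discrepancies of its components. Run the MMP over $X$, ending
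with $\mu\colon (X',B')\to X$. The divisor $K_{X'}+B'-\mu^*(K_X+B)$ is $\mu$-nef
and $\mu$-exceptional, with positive coefficient along every $\mu$-exceptional
prime divisor. By the negativity lemma it is zero. The morphism $\mu$ is a
contraction, so we may replace $(X,B)$ by $(X',B')$.

Finally, by Theorem~\ref{polytope}, $B$ is a convex combination of rational
boundaries $B_i$, as close to $B$ as we like, with $K_X+B_i$ nef over $T$. The
pairs $(X,B_i)$ are then klt, and $K_X+B$ is semiample if every $K_X+B_i$ is.
\end{proof}

\subsection{Semiample line bundles}

Semiampleness descends to a normal scheme by the classical norm argument
(cf.\ \cite[Lemma 2.10]{Keel} and \cite[Section 2]{CT20}), which we recall.

\begin{lemma}\label{norm}
Let $p\colon V\to X$ be a surjective morphism of integral schemes proper over $T$,
with $X$ normal. A line bundle $M$ on $X$ is semiample over $T$ if and only if
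$p^*M$ is.
\end{lemma}

\begin{proof}
Only the `if' part needs proof, and we may take $T$ affine. The sections of
$p^*M^{m}$ come from the Stein factorisation of $p$, so we may assume that $p$ is
finite, say of degree $d$. Let $x\in X$. By graded prime avoidance, for some $m>0$
there is a section $s$ of $p^*M^m$ which vanishes at no point of $p^{-1}(x)$. In a
local trivialisation of $M$, the section $s$ is an element of $K(V)$ integral over
$\cO_X$, so its norm in $K(X)$ is regular by normality. These norms glue to a
section of $M^{md}$. Near $x$ the norm of $1/s$ is regular too, so this section
does not vanish at $x$.
\end{proof}

\subsection{Nef divisors supported on a fibre}

We will use Zariski's lemma in the following form.

\begin{lemma}\label{zariski}
Let $(A,\fm)$ be a local domain and let $0\neq f\in\fm$. Let $Z$ be a normal
integral scheme, projective and surjective over $\Spec A$, with connected closed
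fibre $Z_0$. Let $D$ be a non-zero effective $\bQ$-Cartier $\bQ$-divisor on $Z$
which is nef over $A$ and supported in $Z_0$. Then $D=c\divi_Z(f)$ for some
rational $c>0$.
\end{lemma}

\begin{proof}
The function $f$ vanishes on every component of $D$. Let $c>0$ be the least number
such that $G:=c\divi_Z(f)-D$ is effective. Some component of $D$ does not appear
in $G$, so $Z_0\not\subseteq\Supp G$. Suppose that $G\neq0$. Then $\Supp G$ meets
$Z_0$ by properness. As $Z_0$ is connected, one of its irreducible components meets
$\Supp G$ without being contained in it. That component contains a curve $\Gamma$
with the same property, and we get the contradiction
$0<G\cdot\Gamma=-D\cdot\Gamma\leq0$.
\end{proof}

\section{Abundance for arithmetic threefolds}

On the generic fibre we will use abundance in lower dimension.

\begin{theorem}\label{lowdim}
Let $(X,B)$ be a klt pair with $\bQ$-boundary, projective over a field, with
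$\dim X\leq 2$. If $K_X+B$ is nef, then it is semiample.
\end{theorem}

\begin{proof}
For surfaces this is \cite{Tan20} in positive characteristic and, after passing to
the algebraic closure, \cite{Fuj12} in characteristic zero. For curves we may
assume $\deg(K_X+B)=0$, and we need a non-zero section of a multiple. If $B=0$,
then $\chi(\cO_X)=0$ and $h^0(K_X)=h^1(\cO_X)>0$. If $B\neq0$, then
$\chi(\cO_X)>0$ and every line bundle of degree zero has a section.
\end{proof}

We now prove the criterion announced in the introduction. We consider the
correspondence joining a point of $X$ to the points of $S$ on the same fibre over
$Y$, and show that the two pull-backs of $L$ to it coincide.

\begin{proposition}\label{multisection}
Let $X\to T$ be a projective surjective morphism of integral excellent schemes,
with $X$ normal. Let $L$ be a $\bQ$-Cartier $\bQ$-divisor, nef over $T$, such that
$L|_{X_\eta}$ is semiample, with associated contraction $X_\eta\to Y$. Let
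$S\subseteq X$ be a closed subscheme which meets the generic fibre $C$ of
$X_\eta\to Y$. If $L|_S$ is semiample over $T$, then so is $L$.
\end{proposition}

\begin{proof}
We may assume that $T$ is affine. Put $K:=K(Y)$. The scheme $C$ is a localisation
of $X$, so it is normal and integral with function field $K(X)$. Since
$H^0(C,\cO_C)=K$, normality shows that $K$ is algebraically closed in $K(C)$. Hence
$C$ is geometrically irreducible over $K$ (\cite[IV, 4.5.9]{EGA}). Thus, for every
field extension $\Omega/K$, the scheme $C_\Omega:=C\times_K\Omega$ is an irreducible
closed subscheme of $X\times_T\Spec\Omega$.

As $L|_C\sim_\bQ0$, after taking a multiple and adding a principal divisor we may
assume that $L$ is a Cartier divisor with
\[ C\cap\Supp L=\emptyset. \]
We may also replace $S$ by the reduced closure of a point of $S\cap C$, so that
$K(S)$ is an extension of $K$. Let $V$ be the normalisation of the reduced closure
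of $C_{K(S)}$ in $X\times_TS$, with projections
\[ p\colon V\to X \qquad\text{and}\qquad q\colon V\to S\subseteq X. \]
The morphism $p$ is proper and its image contains $C$, so it is surjective. On the
generic point of $V$, both $p$ and $q$ restrict to $K$-morphisms
$\Spec K(V)\to C$. In particular the Cartier divisors $p^*L$ and $q^*L$ are
defined. We claim that
\begin{equation}\label{key}
p^*L=q^*L.
\end{equation}
Since $q^*L$ is semiample, the proposition follows from \eqref{key} and
Lemma~\ref{norm}.

As $V$ is normal, we can check \eqref{key} at each point of codimension one. Let
$O$ be the completed local ring of $V$ at such a point. It is a complete discrete
valuation ring, with uniformiser $\varpi$ and fraction field $\Omega\supseteq K$.
The morphisms $p$ and $q$ give two sections $a$ and $b$ of
$X_O:=X\times_T\Spec O$ over $O$, whose generic points lie in $C_\Omega$. Writing
$L_O$ for the pull-back of $L$ to $X_O$, we must show that $a^*L_O=b^*L_O$.

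Let $Z$ be the normalisation of the reduced closure of $C_\Omega$ in $X_O$. It is
projective over $O$, as $O$ is excellent. The ring $H^0(Z,\cO_Z)$ is a domain finite
over the complete ring $O$, hence local, so the closed fibre of $Z$ is connected.
The pull-back $L_Z$ of $L$ is nef over $O$. It is supported on the closed fibre,
because the generic fibre of $Z$ maps into $C$. Applying Lemma~\ref{zariski} to
$L_Z+n\divi_Z(\varpi)$ for $n\gg0$, we find $c\in\bQ$ with
\[ L_Z=c\divi_Z(\varpi). \]
The generic points of $a$ and $b$ lift to $Z$ over some finite extension $\Omega'$
of $\Omega$. By properness the lifts extend to $O$-morphisms $\Spec O'\to Z$, where
$O'$ is the valuation ring of $\Omega'$. Therefore $a^*L_O$ and $b^*L_O$ both pull
back to $c\divi(\varpi)$ on $\Spec O'$, and so they are equal.
\end{proof}

When the fibres have dimension at most two, we can take for $S$ the generic
hyperplane section. This needs no Bertini theorem, even over a finite residue
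field.

\begin{proposition}\label{hyperplane}
Let $X\to T$ and $L$ be as in Proposition~\ref{multisection}, and suppose that
$L|_{X_\eta}$ is not big. Let $t\in T$ be a point with $\dim X_t\leq2$. If $L$ is
numerically trivial on no surface in $X_t$, then $L$ is semiample over a
neighbourhood of $t$.
\end{proposition}

\begin{proof}
We may assume that $T$ is the spectrum of the local ring $(A,\fm,k)$ of $t$. Embed
$X$ in $\bP^n_A$, with coordinates $x_0,\dots,x_n$ and hyperplane class $H$. Let
$A'$ be the localisation of $A[u_0,\dots,u_n]$ at the prime ideal generated by
$\fm$. It is an excellent local domain, faithfully flat over $A$, with residue
field $k(u_0,\dots,u_n)$. Denoting base change to $A'$ by a prime, it suffices to
show that $L'$ is semiample.

The scheme $X'$ is a localisation of $X\times\bA^{n+1}$, so it is normal and
integral. The divisor $L'$ is nef over $A'$, and on the generic fibre it is semiample
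and not big. Thus Proposition~\ref{multisection} applies to $X'\to\Spec A'$, and the
corresponding fibre $C$ is a positive-dimensional closed subscheme of $\bP^n$ over
a field. Hence $C$ meets the hyperplane section
\[ S:=\{u_0x_0+\dots+u_nx_n=0\}\subseteq X'. \]
It remains to show that $L'|_S$ is ample, which can be checked on the closed fibre
$S_0$ of $S$ (\cite[III, 4.7.1]{EGA}).

Let $E$ be an irreducible component of $X_t$, with its reduced structure. Then
$S\cap E'$ is the generic fibre of the projection
\[ \Big\{(x,u)\in E\times\bA_k^{n+1} \;:\; \sum u_ix_i=0\Big\}
\longrightarrow\bA_k^{n+1}. \]
The source is a vector bundle of rank $n$ over $E$. So $S\cap E'$ is either empty or
integral of dimension $\dim E-1$. It follows that $\dim S_0\leq1$, and that each
curve in $S_0$ equals $S\cap E'$ for a surface $E$ in $X_t$. The degree of $L'$ on
this curve is $L\cdot H\cdot E$.

By assumption there is a curve $\Gamma\subseteq E$ with $L\cdot\Gamma>0$. Choose a
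hypersurface in $\bP^n_k$, say of degree $d$, which contains $\Gamma$ but not $E$.
Since $L$ is nef,
\[ d\,(L\cdot H\cdot E)\geq L\cdot\Gamma>0. \]
So $L'$ has positive degree on every curve in $S_0$, and is ample on $S_0$.
\end{proof}

The surfaces excluded in Proposition~\ref{hyperplane} are handled by the MMP
(cf.\ \cite[Lemma 4.2]{Wal17} and \cite[Proposition 3.5]{BBS}). Let $(X,B)$ be a
threefold pair, projective and surjective over a positive-dimensional scheme $T$,
and let $t\in T$ be a closed point. Then $X_t$ is a proper closed subset of $X$.
Hence $\dim X_t\leq2$, and the surfaces in $X_t$ are finitely many prime divisors of
$X$. We write $F_t(X,B)$ for the sum of those on which $K_X+B$ is numerically
trivial.

\begin{proposition}\label{trivial-mmp}
Let $(X,B)$ be a $\bQ$-factorial klt threefold pair with $\bQ$-boundary, and let
$X\to T$ be a projective contraction of quasi-projective $R$-schemes with
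$\dim T>0$. Suppose that $K_X+B$ is nef over $T$, and let $t\in T$ be a closed
point. Then there is a birational map over $T$ to a $\bQ$-factorial klt pair
$(X',B')$, projective over $T$, such that
\begin{enumerate}
\item $K_X+B$ and $K_{X'}+B'$ have the same pull-back to the normalised graph of
$X\dashrightarrow X'$;
\item $F_t(X',B')$ is nef over $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L:=K_X+B$ and $F:=F_t(X,B)$. Choose a rational $\epsilon>0$ such that
$(X,B+\epsilon F)$ is klt. As $L+\epsilon F$ is pseudo-effective over $T$,
Theorem~\ref{mmp} gives a terminating $(L+\epsilon F)$-MMP over $T$.

Let $X\dashrightarrow X_1$ be its first step, given by the contraction
$g\colon X\to Z$ of the ray spanned by a curve $\Gamma$. Let $B_1$, $L_1$ and $F_1$
be the push-forwards of $B$, $L$ and $F$. Since $L$ is nef we have $F\cdot\Gamma<0$,
so $\Gamma\subseteq F$ and $L\cdot\Gamma=0$. By Theorem~\ref{bpf}, applied to
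$(X,B+\epsilon F)$ over $Z$, the $g$-numerically trivial divisor $L$ is
$g$-semiample. Hence $g_*L$ is $\bQ$-Cartier, and both $L$ and $L_1$ are
pull-backs of it. In particular (1) holds for this step, $(X_1,B_1)$ is klt and
$L_1$ is nef over $T$.

The step extracts no divisor, so the surfaces in $(X_1)_t$ are exactly the strict
transforms of the uncontracted surfaces in $X_t$. By (1), $L$ is numerically trivial
on such a surface if and only if $L_1$ is numerically trivial on its strict
transform. Thus $F_1=F_t(X_1,B_1)$, and the same argument applies to every later
step.

The MMP therefore ends with a pair $(X',B')$ satisfying (1) such that
$K_{X'}+B'+\epsilon F'$ is nef over $T$, where $F'=F_t(X',B')$. As $K_{X'}+B'$ has
degree zero on the curves contained in $F'$, the divisor $F'$ has non-negative
degree on them. Being effective, it has non-negative degree on all other curves
too.
\end{proof}

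We can now prove the main theorem.

\begin{theorem}\label{abundance}
Let $(X,B)$ be a klt threefold pair with $\bR$-boundary, and let $\pi\colon X\to T$
be a projective morphism between quasi-projective $R$-schemes with $\dim\pi(X)>0$.
If $K_X+B$ is nef over $T$, then it is semiample over $T$.
\end{theorem}

\begin{proof}
By Corollary~\ref{reduction} we may assume that $\pi$ is a contraction, $X$ is
$\bQ$-factorial and $B$ is a $\bQ$-divisor. It is enough to show that $L:=K_X+B$ is
semiample over a neighbourhood of each closed point $t\in T$. By
Proposition~\ref{trivial-mmp} and Lemma~\ref{norm} we may assume that
$F:=F_t(X,B)$ is nef over $T$. Since $\dim X_\eta\leq\dim X_t\leq2$, the divisor
$L|_{X_\eta}=K_{X_\eta}+B|_{X_\eta}$ is semiample by Theorem~\ref{lowdim}. At least
one of the following cases occurs.

\begin{case}
$L|_{X_\eta}$ is big.
\end{case}
Then $L$ is nef and big over $T$, and Theorem~\ref{bpf} applies to $M=2L$.

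\begin{case}
$L|_{X_\eta}$ is not big and $F=0$.
\end{case}
This is Proposition~\ref{hyperplane}.

\begin{case}
$F\neq0$.
\end{case}
Replace $T$ by $\Spec\cO_{T,t}$ and choose $f\neq0$ in the maximal ideal. By
Lemma~\ref{zariski}, $F$ is a positive multiple of $\divi_X(f)$, so
\[ X_t\subseteq\pi^{-1}(\{f=0\})=\Supp F\subseteq X_t. \]
Thus $\{f=0\}=\{t\}$, and $T=\{\eta,t\}$ by the principal ideal theorem. Moreover
$L$ is numerically trivial on $X_t=\Supp F$, so both $L$ and $-L$ are nef on
$X_\eta$. Being semiample, $L|_{X_\eta}$ is then $\bQ$-linearly trivial. Hence
$L\sim_\bQ D$ for a $\bQ$-divisor $D$ supported on $X_t$. Adding a multiple of
$\divi_X(f)$, we may take $D$ effective and non-zero. Now Lemma~\ref{zariski} gives
$L\sim_\bQ D\sim_\bQ0$.
\end{proof}

\begin{remark}
The restriction on the residue characteristics enters only through the results
quoted in Subsection~\ref{s-mmp}. Propositions~\ref{multisection} and
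\ref{hyperplane} hold in all characteristics, and require nothing of the
singularities of $X$ beyond normality.
\end{remark}

\end{document}
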